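\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}

\title{Automorphisms of the generalized cluster complex\\ of an arbitrary Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\pr}{pr}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
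\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We determine the automorphism group of the generalized cluster complex $\Gamma^{(m)}(W,c)$ for every Coxeter group $W$ of finite rank, every Coxeter element $c$ and every $m\geq1$. If $W$ is irreducible of rank at least two, the rotation generates a normal subgroup, and the quotient is an explicit finite group that does not depend on $m$. There is exactly one family of exceptions, all with $m=1$, whose groups are also computed. We classify the complexes up to isomorphism as well.
\end{abstract}

\section{Introduction}

The {\it cluster complex} of Fomin and Zelevinsky~\cite{FZ} records which cluster variables occur together in a cluster. The cluster automorphisms of Assem, Schiffler and Shramchenko~\cite{ASS} act on it, and one may ask what other symmetries it has. Chang and Zhu~\cite{CZ} studied this question, in terms of the exchange graph, in finite type and in skew-symmetric finite mutation type. Lawson~\cite{La} treated skew-symmetrizable matrices by adding a marking to the graph.

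For a finite Coxeter group $W$ and an integer $m\geq1$, Fomin and Reading~\cite{FR} constructed the {\it generalized cluster complex}, together with an automorphism $\RR$ called the rotation. Josuat-Verg\`es~\cite{JV} found all its automorphisms. For $W$ finite and irreducible of rank at least two, they are generated by a dihedral group containing $\RR$ and by the group $\diag$ of symmetries of the Coxeter graph. Their number is $(mh+2)\omega$, where $h$ is the Coxeter number and $\omega=|{\diag}|$.

Here we remove the hypothesis that $W$ is finite. Zhu~\cite{Zh} extended the complex to infinite crystallographic root systems by means of higher cluster categories. In Section~\ref{sec:review} we recall a description by reflections, which defines a complex $\Gamma^{(m)}(W,c)$ for any Coxeter system $(W,S)$ of finite rank and any Coxeter element $c$. Two difficulties appear in infinite type. The $\RR$-orbit of a vertex need not contain a negative simple root, which was the basis of the induction in~\cite{JV}. Moreover, for $m=1$ there can be automorphisms of a new kind. To our knowledge, the group was not known in general for infinite $W$ when $m\geq2$, nor in wild type when $m=1$.

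To state the result, let
\[
 \Omega(c)=\big\{(\DD,\varepsilon)\in\diag\times\{\pm1\}\;:\;\DD(c^{\varepsilon})\text{ is conjugate to }c\big\}.
\]
Let $\CC\in\diag$ be conjugation by the longest element if $W$ is finite, and the identity otherwise. We say that $c$ has {\it free type} if there is a partition $S=S_1\uplus\dots\uplus S_r$ with $r\geq3$ such that:
\begin{itemize}
\item $st$ has order $2$ for distinct $s,t$ in the same part, and infinite order for $s,t$ in different parts;
\item $c$ is conjugate to $w_1\cdots w_r$, where $w_i$ is the product of the elements of $S_i$.
\end{itemize}

\begin{theo}\label{theo:main}
Let $(W,S)$ be irreducible of finite rank at least $2$. Assume that $m\geq2$, or that $c$ does not have free type.
\begin{enumerate}
\item[(i)] If $\FF:\Gamma^{(m)}(W,c)\to\Gamma^{(m')}(W',c')$ is an isomorphism, then $m=m'$ and
\begin{equation}\label{eq:normal}
 \FF=\RR^a\,\Sigma\,\DD\qquad\text{or}\qquad\FF=\RR^a\,\Sigma\,\DD\,\iota .
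\end{equation}
Here $a\in\Z$, $\Sigma$ is a composition of elementary moves, $\DD$ is an isomorphism of Coxeter systems, and $\iota$ reverses the colors (see Section~\ref{sec:maps}).
\item[(ii)] There is an exact sequence
\[
 1\longrightarrow\langle\RR\rangle\longrightarrow\aut\big(\Gamma^{(m)}(W,c)\big)\longrightarrow\Omega(c)/\langle(\CC,1)\rangle\longrightarrow1,
\]
and $\RR$ has infinite order if $W$ is infinite.
\end{enumerate}
\end{theo}

The excluded case is a true exception, and it has its own answer.

\begin{theo}\label{theo:free}
If $c$ has free type with $r$ parts, then
\[
 \aut\big(\Gamma^{(1)}(W,c)\big)\simeq(\underbrace{\Z/2*\dots*\Z/2}_{r})\rtimes\diag,
\]
where $\diag$ permutes the free factors as it permutes the parts. Moreover, $\Gamma^{(1)}(W',c')$ is isomorphic to $\Gamma^{(1)}(W,c)$ if and only if $(W',S')\simeq(W,S)$ and $c'$ has free type.
\end{theo}

If the Coxeter graph is a tree, all Coxeter elements are conjugate and $|\Omega(c)|=2\omega$. For finite $W$ the order of $\RR$ is $(mh+2)|\CC|/2$, so we recover the formula $(mh+2)\omega$. The dihedral symmetry does not survive in general: for a triangle with three different labels, the group is $\langle\RR\rangle\simeq\Z$. For $m\geq2$ we also show that the exchange graph has the same automorphisms as the complex (Corollary~\ref{coro:graph}).

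The plan is the following.
\begin{itemize}
\item Section~\ref{sec:review} defines the complex. Section~\ref{sec:unfold} realizes it by quiver representations, including in non-crystallographic types.
\item Section~\ref{sec:quiver} attaches a quiver to each facet and locates the acyclic facets.
\item Sections~\ref{sec:mtwo} and~\ref{sec:mone} show that isomorphisms respect the initial quiver, for $m\geq2$ and for $m=1$ respectively.
\item The two theorems are proved in Sections~\ref{sec:groups} and~\ref{sec:free}. Reducible groups are treated in Section~\ref{sec:final}.
\end{itemize}

\section{Review of the complex and of its standard maps}\label{sec:review}

Write $c=s_1\cdots s_n$, where $S=\{s_1,\dots,s_n\}$. For $i\neq j$, let $k_{ij}$ be the order of $s_is_j$ and $e_{ij}=2\cos(\pi/k_{ij})$, so that $e_{ij}=2$ if $k_{ij}=\infty$. Let $Q_c$ be the Coxeter graph with its edges oriented as $s_i\to s_j$ for $i<j$. On the real vector space with basis the simple roots $\alpha_1,\dots,\alpha_n$, define the {\it Euler form} by
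\begin{equation}\label{eq:euler}
 E(\alpha_i,\alpha_i)=1,\qquad E(\alpha_i,\alpha_j)=-e_{ij},\qquad E(\alpha_j,\alpha_i)=0\qquad(i<j).
\end{equation}
Put $\langle x|y\rangle=E(x,y)+E(y,x)$. The reflection of a root $\beta$ acts by $t_\beta(x)=x-\langle\beta|x\rangle\beta$. Let $\leq$ be the absolute order, and $\Phi_c$ the set of positive roots $\beta$ with $t_\beta\leq c$.

\subsection{Compatibility}

\begin{defi}\label{defi:complex}
The vertices of $\Gamma^{(m)}(W,c)$ are the negative simple roots and the colored roots $\beta^i$ with $\beta\in\Phi_c$ and $1\leq i\leq m$. The faces are the sets of pairwise compatible vertices, where:
\begin{itemize}
\item two negative simple roots are compatible;
\item $-\alpha_s$ and $\beta^i$ are compatible iff $\alpha_s$ has coefficient $0$ in $\beta$;
\item for $i<j$, $\beta^i$ and $\gamma^j$ are compatible iff $\beta\neq\gamma$ and $t_\beta t_\gamma\leq c$;
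\item for $\beta\neq\gamma$, $\beta^i$ and $\gamma^i$ are compatible iff $\langle\beta|\gamma\rangle\geq0$ and one of $t_\beta t_\gamma$, $t_\gamma t_\beta$ is $\leq c$.
\end{itemize}
The facet formed by the negative simple roots is denoted by $N$.
\end{defi}

For finite $W$ and bipartite $c$, this is the complex of Fomin and Reading; see~\cite{Tz} and~\cite[Section~2]{JV}. Two facets are {\it adjacent} if they share a {\it ridge}, that is, a face of codimension one. This defines the {\it exchange graph}. Passing to an adjacent facet is a {\it flip}.

\subsection{Standard maps}\label{sec:maps}

An isomorphism $\DD$ of Coxeter systems induces an isomorphism $\Gamma^{(m)}(W,c)\to\Gamma^{(m)}(W',\DD(c))$. The map $\iota$ that fixes $N$ pointwise and sends $\beta^i$ to $\beta^{m+1-i}$ is an isomorphism $\Gamma^{(m)}(W,c)\to\Gamma^{(m)}(W,c^{-1})$. Both facts are clear from the definition.

Let $\xi_j=s_n\cdots s_{j+1}(\alpha_j)$. The {\it rotation} $\RR$ is given by
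\[
 \beta^i\mapsto\beta^{i+1}\ \ (i<m),\qquad \beta^m\mapsto c(\beta)^1\ \ (\beta\neq\xi_1,\dots,\xi_n),\qquad \xi_j^m\mapsto-\alpha_j\mapsto(-c(\xi_j))^1 .
\]
These formulas give $\DD\RR=\RR\DD$ and $\iota\RR=\RR^{-1}\iota$.

If $s$ is a source of $Q_c$, define $\sigma_s:\Gamma^{(m)}(W,c)\to\Gamma^{(m)}(W,scs)$ by
\[
 -\alpha_s\mapsto\alpha_s^1\mapsto\dots\mapsto\alpha_s^m\mapsto-\alpha_s,\qquad-\alpha_t\mapsto-\alpha_t\ \ (t\neq s),\qquad\beta^i\mapsto s(\beta)^i\ \ (\beta\neq\alpha_s).
\]
Such maps appear in~\cite{STW,Zh}. We call the $\sigma_s^{\pm1}$ {\it elementary moves}. Two Coxeter elements are conjugate iff they are related by a sequence of such moves~\cite{EE}. In Section~\ref{sec:slices} we check that $\RR$ and $\sigma_s$ are isomorphisms and that $\sigma_s\RR=\RR\sigma_s$.

\section{A realization by quiver representations}\label{sec:unfold}

Let $\sA$ be the category of finite-dimensional complex representations of a finite acyclic quiver, possibly disconnected. Let $H$ be the sum of its indecomposable projectives, $\sD$ its bounded derived category, $\tau$ the Auslander--Reiten translation and $G=\tau^{-1}[m]$. Let $\sF$ be the set of indecomposables of $\sA,\sA[1],\dots,\sA[m-1]$ and $\add H[m]$. Write $\Hom^*(X,Y)=\bigoplus_p\Hom(X,Y[p])$ and $U^\perp=\{Y:\Hom^*(U,Y)=0\}$. An object $U$ is {\it presilting} if $\Hom(U,U[p])=0$ for $p>0$. In an exceptional sequence, $\Hom^*$ vanishes from later terms to earlier ones.

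We use the Auslander--Reiten theory of $\sD$ from~\cite{Ha}, and the following known facts.
\begin{enumerate}
\item[(F1)] The indecomposable summands of a presilting object have endomorphism ring $\mathbb C$ and can be ordered into an exceptional sequence. An object of $\sA$ without self-extensions is determined by its class in $K_0$ \cite{BRT,CB}.
\item[(F2)] For an exceptional sequence $U$, both $\thick U$ and $U^\perp$ are the derived categories of their intersections with $\sA$, which are again categories of representations of acyclic quivers. There are functorial triangles $Y_U\to Y\to\pr_UY$ with $Y_U\in\thick U$ and $\pr_UY\in U^\perp$. The object $\pr_UH$ is a projective generator of $\sA\cap U^\perp$ \cite{CB,GL}.
\item[(F3)] Let $U$ be presilting. Then $\pr_U$ is a bijection from the indecomposables $Y\notin\add U$ with $\Hom(U,Y[p])=\Hom(Y,U[p])=0$ for all $p>0$ to the indecomposables of $U^\perp$. For a sum $Y$ of such objects, $U\oplus Y$ is presilting iff $\pr_UY$ is. If $Z\in\thick U$ and $\Hom(U,Z[p])=0$ for $p>0$, then $Z$ is an iterated extension of objects of $\add U[q]$ with $q\geq0$ \cite[Section~2]{AI}, \cite[Section~3]{IY}.
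\item[(F4)] The set $\sF$ is a system of representatives for the $G$-orbits of indecomposables. An object $Y\in\add\sF$ is presilting iff $\Hom(Y,G^pY[i])=0$ for all $p\in\Z$ and $1\leq i\leq m$ \cite[Proposition~2.4]{BRT}.
\item[(F5)] If $T$ is presilting and $T^\perp=0$, the objects $Y$ with $\Hom(T,Y[p])=0$ for $p\neq0$ form the heart of a bounded $t$-structure. The functor $\Hom(T,-)$ identifies this heart with the category of finite-dimensional $\End(T)$-modules \cite{KY}.
\end{enumerate}

To reach all Coxeter groups we let a fusion category act on $\sA$, following Heng~\cite{He} and Elias and Heng~\cite{EH}. Related unfoldings are used in~\cite{DT} for finite non-crystallographic cluster theory and in~\cite{We} for noncrossing partitions. If all $k_{ij}$ lie in $\{2,3,\infty\}$, the action can be taken trivial, and the results of this section are then known~\cite{BRT,IS,Wr,Zh}.

\subsection{Bundles}

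Let $\sC$ be a fusion category over $\mathbb C$ \cite{EGNO}, and assume that $\sA$ is a left module category over $\sC$. For a simple object $\lambda$ of $\sC$, the functor $\lambda\otimes-$ is exact and has $\lambda^*\otimes-$ as an adjoint on both sides. Hence it preserves projectives and commutes with $\tau$. Let $d_\lambda$ be the Frobenius--Perron dimension of $\lambda$, and put
\[
 d=\sum_\lambda d_\lambda^2,\qquad\rho=\frac1d\sum_\lambda d_\lambda\,\lambda .
\]
Then $\rho$ is an idempotent of the real fusion algebra. It is self-adjoint for each of the bilinear forms $\dim\Hom(-,-[p])$.

An object $U$ is {\it invariant} if $\lambda\otimes U\in\add U$ for all $\lambda$. A {\it bundle} is a minimal nonempty finite set of indecomposables whose sum is invariant and presilting. We identify a bundle with this sum.

\begin{lemm}\label{lemm:bundle}
The indecomposable summands of an invariant presilting object are partitioned into bundles. The members of a bundle $X$ lie in a single $\sA[i]$, and $\Hom^*$ vanishes between distinct members. On the real vector space with orthonormal basis $X$, the element $\rho$ acts as the orthogonal projection onto a unit vector $x=\sum_{M\in X}x_MM$ with all $x_M>0$.
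\end{lemm}

\begin{proof}
On the span of the summands, $\rho$ is a nonnegative idempotent matrix with positive diagonal. Its nonzero entries define a preorder, whose classes $I$ give positive idempotent blocks $\rho_{II}$. For $I\neq J$ we have $\rho_{IJ}\geq\rho_{II}\rho_{IJ}+\rho_{IJ}\rho_{JJ}$. Multiplying by $\rho_{II}$ on the left and $\rho_{JJ}$ on the right gives $\rho_{II}\rho_{IJ}\rho_{JJ}=0$, so $\rho_{IJ}=0$. Thus the classes are bundles. By Perron's theorem, the image of each block is spanned by a positive vector $x$. By exactness, a bundle lies in a single $\sA[i]$.

Self-adjointness gives $\dim\Hom(x,M)=\dim\Hom(M,x)$ for each member $M$. So a member that receives a nonzero map from another member also has a nonzero map to another member. By (F1), there are no such maps. The members are therefore orthonormal for $\dim\Hom$, and the last assertion follows.
\end{proof}

In particular, distinct bundles are disjoint. For bundles $X,Y$ with vectors $x,y$, put $h^p=\dim\Hom(x,y[p])$. Since $\rho M=x_Mx$ and $\rho y=y$, and symmetrically, we get
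\begin{equation}\label{eq:equit}
 \dim\Hom(M,y[p])=h^px_M,\qquad\dim\Hom(x,M'[p])=h^py_{M'}\qquad(M\in X,\ M'\in Y).
\end{equation}
So if one member of $X$ has a nonzero map to $Y[p]$, they all do. A cycle of nonzero maps among bundles thus yields a cycle among their members. By (F1), the bundles of an invariant presilting object can be ordered into an exceptional sequence.

Let $E$ be the Euler form of $\sA$, restricted to $V=\rho(K_0(\sA)\otimes\mathbb R)$. The {\it root} of a bundle $X$ is the class $\beta_X\in V$ of $x$; it satisfies $E(\beta_X,\beta_X)=1$. The {\it rank} of $\sA$ is $n=\dim V$, and $H$ consists of $n$ bundles $P_1,\dots,P_n$. By adjunction, and because the quiver has no arrows within a projective bundle, the tops of these bundles are again bundles. The roots $\alpha_1,\dots,\alpha_n$ of these simple bundles form a basis of $V$. The {\it height} of a bundle $X\subset\sA$ is the sum of the coordinates of $\beta_X$ in this basis. In $K_0$ we have $[M]\leq d\,\rho[M]\leq d\,\beta_X$ for $M\in X$, so by (F1) there are finitely many bundles of bounded height.

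\subsection{Links}

Let $\Gamma(\sA)$ be the flag complex whose vertices are the bundles contained in $\sF$, and whose faces are the sets with presilting sum. By (F4), its vertices can also be seen as the $G$-orbits of bundles. If $U$ is an exceptional sequence of $r$ bundles, then $\thick U$ and $U^\perp$ are stable under $\sC$, of ranks $r$ and $n-r$, and $\pr_U$ commutes with the action.

\begin{prop}\label{prop:link}
For a face $U$, the functor $\pr_U$ induces an isomorphism from the link of $U$ to $\Gamma(\sA\cap U^\perp)$.
\end{prop}

\begin{proof}
Let $U\oplus Y$ be presilting. The summands of $\lambda\otimes Y$ outside $\add U$ lie in the domain of the bijection (F3), so $U\oplus Y$ is invariant iff $\pr_UY$ is. It remains to compare the two sets $\sF$. An object $Y$ lies in $\add\sF$ iff
\[
 Y\in\sD^{\leq0}\quad\text{and}\quad\Hom(Y,\sD^{\leq-m-1})=0.
\]
Being left adjoint to a $t$-exact inclusion, $\pr_U$ preserves these conditions. Conversely, suppose that $\pr_UY$ satisfies them in $U^\perp$. By (F3), $Y_U\in\sD^{\leq0}$, so $Y\in\sD^{\leq0}$. Let $Z\in\sD^{\leq-m-1}$. Then $\Hom(U,Z[p])=0$ for $p\geq0$, so $Z_U$ is an extension of objects of $\add U[q]$ with $q\geq1$, and $\Hom(Y,Z_U)=0$. Also $\Hom(Y,\pr_UZ)=\Hom(\pr_UY,\pr_UZ)=0$. Hence $\Hom(Y,Z)=0$.
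\end{proof}

Thus all facets have $n$ vertices. In rank one, the vertices are $H,H[1],\dots,H[m]$, and we order them cyclically in this way. So every ridge has $m+1$ completions, and they carry a {\it cyclic order}. The functors $\pr_U$ are transitive, so the isomorphisms of Proposition~\ref{prop:link} preserve these cyclic orders.

\subsection{Rank two}\label{sec:ranktwo}

Let $\sA$ have rank two, with $E(\alpha_2,\alpha_1)=0$ and $e=-E(\alpha_1,\alpha_2)$. By~\eqref{eq:equit}, $\alpha_1+\alpha_2$ is a positive eigenvector, with eigenvalue $e$, of the adjacency matrix of the graph underlying the quiver. So either $e=2\cos(\pi/k)$ and all components are Dynkin with Coxeter number $k$, or $e\geq2$ and none is Dynkin, in which case we put $k=\infty$. We call $k$ the {\it label}. If $k=2$, then $\sA$ is semisimple and $\Gamma(\sA)$ is the complete bipartite graph $K_{m+1,m+1}$.

Suppose $k\geq3$. Define bundles $L_p$, for $p\in\Z$, by $L_0=P_2$, $L_1=P_1$ and $L_{p+2}=\tau^{-1}L_p$. Each $(L_p,L_{p+1})$ is an exceptional pair, and $\Hom^*(L_p,L_{p+1})$ is nonzero and concentrated in degree $0$. Let $\beta_p$ be the root of $L_p$. The Auslander--Reiten triangles give
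\begin{equation}\label{eq:AR}
 \pr_{L_p}L_{p+1}=L_{p-1}[1],\qquad\beta_{p-1}+\beta_{p+1}=e\beta_p,\qquad E(\beta_p,\beta_{p+1})=e.
\end{equation}
Hence $\beta_p=u_p\alpha_1+u_{p+1}\alpha_2$, where $u_0=0$, $u_1=1$ and $u_{p-1}+u_{p+1}=eu_p$. Define
\[
 \Lambda_\infty=\Z^2/\langle(2,m)\rangle,\qquad\Lambda_k=\Z^2/\langle(2,m),(k,-1)\rangle\simeq\Z/(mk+2)\quad(k<\infty).
\]
In these groups $-(1,j)=(1,m-j)$. The element $(0,1)$ has order greater than $2m$, since this order is infinite or equal to $(mk+2)/\gcd(k,2)$.

\begin{lemm}\label{lemm:ranktwo}
The exceptional pairs of bundles are the pairs $(L_p[a],L_{p+1}[a+j])$, and such a pair is presilting iff $j\geq0$. The map $L_p[a]\mapsto(p,a)$ identifies $\Gamma(\sA)$ with the graph on $\Lambda_k$ in which the neighbors of $x$ are, in cyclic order,
\[
 x+(1,0),\ x+(1,1),\ \dots,\ x+(1,m).
\]
\end{lemm}

\begin{proof}
If $k<\infty$, every indecomposable lies in some $L_p$, and the only coincidences come from $L_{p+k}=L_p[1]$. If $k=\infty$, the $L_p[a]$ are distinct. In that case the cones spanned by $\beta_p,\beta_{p+1}$, together with their negatives, cover the conic $E(v,v)=1$. So the $\tau$-orbit of the root of any bundle contains both positive and negative vectors, and the bundle cannot consist of shifted regular modules. Thus every bundle is some $L_p[a]$. Since $L_{p+1}^\perp$ has rank one and contains $L_p$, the first assertion follows.

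The $G$-orbits of bundles are indexed by $\Lambda_k$. If a presilting pair as above lies in $\sF$, then $L_{p+1}[a]\in\sD^{\leq0}$, because it receives a nonzero map from $L_p[a]$. Hence $j\leq m$. So $\Gamma(\sA)$ is a subgraph of the stated graph, and both are $(m+1)$-regular. By~\eqref{eq:AR}, the completions of $L_p[a]$, in order, are consecutive terms of
\begin{equation}\label{eq:list}
 \dots,\ L_{p-1}[a-1],\ L_{p-1}[a],\ L_{p+1}[a],\ L_{p+1}[a+1],\ \dots
\end{equation}
Their differences with $L_p[a]$ are $\dots,(1,m-1),(1,m),(1,0),(1,1),\dots$, as claimed.
\end{proof}

In all cases $\Gamma(\sA)$ has $mk+2$ vertices, so the abstract graph determines the label.

\subsection{Connectedness and comparison}

A bundle in $\sA$ is {\it sincere} if its root has no zero coordinate. The next lemma adapts Schofield's induction~\cite{CB} and an argument of Hubery~\cite{Hu}.

\begin{lemm}\label{lemm:descent}
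Let $X\subset\sA$ be a sincere nonprojective bundle. There is a rank two subcategory, generated by an exceptional pair of bundles and with label at least $3$, in which $X=L_p[a]$ and both $L_{p\pm1}[a]$ lie in $\sA$. One of $L_{p\pm1}[a]$ has smaller height than $X$, and so do both simple bundles of this subcategory.
\end{lemm}

\begin{proof}
Let $Y$ be a projective bundle of $\sA\cap X^\perp$. As $\Hom(X,H)=0$, there is an exact sequence $0\to H\to\pr_XH\to X'\to0$ with $X'\in\add X$. Hence $\Ext^1(Y,X)=0$. Proposition~\ref{prop:link} with $m=1$ gives a vertex $Z$ adjacent to $X$ with $\pr_XZ=Y[1]$. Since $X$ is sincere, $Z$ lies in $\sA$. It also lies in $\thick(Y,X)$. The label of this subcategory is not $2$, as otherwise $Z=Y[1]$. By Lemma~\ref{lemm:ranktwo} and~\eqref{eq:AR}, $(Y,X,Z)=(L_{p-1}[a],L_p[a],L_{p+1}[a])$.

We have $\beta_Y+\beta_Z=e\beta_X$. If $e<2$, one of $Y,Z$ is therefore lower than $X$. If $e\geq2$, the same holds because $(u_p)$ is strictly increasing. Finally, $X$ is neither of the simple bundles $L_0$ and $L_{-1}[1]$, so both coordinates of $\beta_X$ on their roots are at least $1$.
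\end{proof}

\begin{prop}\label{prop:conn}
The exchange graphs of $\Gamma(\sA)$ and of all its links are connected.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:link} and induction on the rank, it suffices to show that $\Gamma(\sA)$ is connected when $n\geq2$. We join each vertex $X[i]$, where $X\subset\sA$ and $0\leq i<m$, to the facet $H[m]$. If $X$ is not sincere, $X[i]$ is adjacent to some $P_s[m]$. If $X$ is projective, $X[i]$ is equal or adjacent to $P[i]$ for a simple projective bundle $P$, which is not sincere. Otherwise, use Lemma~\ref{lemm:descent} and induction on the height.
\end{proof}

We say that $\sA$ {\it realizes} $(W,c)$ if its form $E$ is given by~\eqref{eq:euler}. A realization always exists~\cite{He}. Take for $\sC$ a Deligne product of Temperley--Lieb--Jones categories containing, for each $i<j$, an object $\Pi_{ij}$ of dimension $e_{ij}$; this object is $0$ if $k_{ij}=2$ and $\mathbf1\oplus\mathbf1$ if $k_{ij}=\infty$. Let $\sA$ consist of the tuples $(M_i)$ of objects of $\sC$ with maps $M_i\otimes\Pi_{ij}\to M_j$. These are the representations of the quiver with vertices $(i,\lambda)$ and with $\dim\Hom(\lambda\otimes\Pi_{ij},\mu)$ arrows $(i,\lambda)\to(j,\mu)$. The root $\alpha_i$ has coordinate $d_\lambda/\sqrt d$ at $(i,\lambda)$, and~\eqref{eq:euler} follows.

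\begin{prop}\label{prop:compare}
If $\sA$ realizes $(W,c)$, then $X[i-1]\mapsto\beta_X^i$ and $P_s[m]\mapsto-\alpha_s$ define an isomorphism $\Gamma(\sA)\to\Gamma^{(m)}(W,c)$.
\end{prop}

\begin{proof}
If two bundles of $\sA$ have the same root, the open rational cones spanned by the classes of their members meet. So two objects without self-extensions, having these bundles as their sets of summands, have the same class. By (F1), the bundles are equal.

Next, $\beta_X$ is a root of $W$, by induction on the height. Indeed, by restricting to its support we may assume that $X$ is sincere. If $X=P_j$, then $\beta_X=\xi_j$, since both are positive, have norm one, and satisfy $E(-,\alpha_i)=0$ for $i\neq j$. Otherwise take the subcategory of Lemma~\ref{lemm:descent}. Its two simple roots are roots of $W$ by induction. So is $\beta_X$, because~\eqref{eq:AR} reads $\beta_{p\pm1}=-t_{\beta_p}(\beta_{p\mp1})$.

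The roots of an exceptional sequence of $n$ bundles form a basis in which $E$ is unitriangular. The product of their reflections is thus the operator $C$ defined by $E(x,y)=-E(y,Cx)$, which is $c$. By Section~\ref{sec:ranktwo}, every Hurwitz move on this factorization lifts to the sequence of bundles. The Hurwitz action on factorizations of $c$ into $n$ reflections is transitive~\cite[Theorem~1.4]{IS}, so all such factorizations are obtained. Moreover, any exceptional sequence $U$ of bundles is completed by the projective bundles of $\sA\cap U^\perp$.

It follows that the bundles in $\sA$ correspond to $\Phi_c$, and that a pair $(X,Y)$ of distinct bundles is exceptional iff $t_{\beta_X}t_{\beta_Y}\leq c$. For such a pair, $\Hom^*(X,Y)$ lies in a single degree by Section~\ref{sec:ranktwo}. So $\Ext^1(X,Y)=0$ iff $\langle\beta_X|\beta_Y\rangle\geq0$. The presilting condition now becomes Definition~\ref{defi:complex}.
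\end{proof}

From now on we identify the two complexes. In particular $N=H[m]$.

\subsection{Slices}\label{sec:slices}

By (F4), the complex, viewed on $G$-orbits, depends only on $\sD$ and on the action of $\sC$. The functor $[1]$ therefore induces an automorphism. As $\tau$ acts on $V$ by $c$, this automorphism is $\RR$. Thus $\tau$ induces $\RR^m$.

Let $s$ be a source of $Q_c$. Replacing $P_s$ by $\tau P_s$ in $H$ amounts to applying the reflection functors at all the sources that form the simple bundle of $s$. The new heart is stable under $\sC$. It is obtained by shifting this simple bundle by $[-1]$, and its simple roots are the $s(\alpha_t)$. So it realizes $(W,scs)$. The identity map on $G$-orbits, read in the two realizations, is $\sigma_s$. Hence $\sigma_s$ is an isomorphism and commutes with $\RR$.

A {\it slice} is a facet $\{\tau^{-p_i}P_i\}$ such that $p_j-p_i\in\{0,1\}$ for each arrow $s_i\to s_j$ of $Q_c$. The slices are exactly the projective generators obtained from $H$ by iterated reflections at sources and sinks. In other words, they are the facets carried to $H$ by a composition of elementary moves. Such a composition reverses the arrows with $p_j-p_i=1$.

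\begin{lemm}\label{lemm:avoid}
Every facet $T$ is carried by some composition of elementary moves to a facet disjoint from $N$.
\end{lemm}

\begin{proof}
Apply moves so that $|T\cap H|$ is maximal, and suppose that $P_s[m]\in T$. Let $J$ be the set of $t$ having a path to $s$ in $Q_c$, including $s$. For $t\in J$ we have $\Hom(P_s,P_t)\neq0$, so $P_t\notin T$. Replacing $P_t$ by $\tau P_t$ for all $t\in J$ gives a slice. It contains $T\cap H$, and also $\tau P_s$, which is the vertex $P_s[m]$. This contradicts maximality.
\end{proof}

\section{The quiver of a facet}\label{sec:quiver}

The following data are a folded version of the colored quiver of Buan and Thomas~\cite{BT}, read on simple objects as in~\cite{KQ}.

Let $T$ be a facet. For distinct $X,Y\in T$, the link of $T\setminus\{X,Y\}$ is a rank two complex, and its label $k$ is the {\it label} of the pair. Isomorphisms of complexes preserve labels. The {\it graph} of $T$ joins $X$ and $Y$ when $k\geq3$. In this case $Y-X=(1,j)$ in $\Lambda_k$ for a unique $j\in\{0,\dots,m\}$, the {\it color} of $(Y,X)$. The color of $(X,Y)$ is then $m-j$. The {\it quiver} of $T$ has an arrow $Y\to X$ when $(Y,X)$ has color $0$. We call $T$ {\it acyclic} if all its colors are $0$ or $m$ and its quiver has no oriented cycle. For example, $N$ is acyclic, with labels $k_{ij}$ and quiver $Q_c$.

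The goal of this section is the next statement, which is close in spirit to the recognition theorem of Keller and Reiten~\cite{KR}.

\begin{prop}\label{prop:acyclic}
Let $W$ be irreducible. An acyclic facet disjoint from $N$ is the image of a slice under a power of $\RR$.
\end{prop}

For $X\in T$, let $X^\vee=\pr_{T\setminus X}X$. The members of these bundles are dual to the summands of $T$ with respect to $\Hom^*$, so they are the simple objects of the heart in (F5). By this duality, an ordering of $T$ is exceptional iff the reverse ordering of the $X^\vee$ is exceptional.

The bundles $X^\vee$ and $Y^\vee$ can be computed in $(T\setminus\{X,Y\})^\perp$. If $k=2$, then $\Hom^*$ vanishes between them. Otherwise, up to exchanging them, $X$ and $Y$ project to $L_p[a]$ and $L_{p+1}[a+j]$ with $0\leq j\leq m$, and~\eqref{eq:AR} gives
\begin{equation}\label{eq:dual}
 X^\vee=L_p[a],\qquad Y^\vee=L_{p-1}[a+j+1].
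\end{equation}
Then $\Hom^*(X^\vee,Y^\vee)=0$, while $\Hom^*(Y^\vee,X^\vee)$ is nonzero and concentrated in degree $j+1$.

\begin{lemm}\label{lemm:graphconn}
The graph of a facet is connected iff $W$ is irreducible.
\end{lemm}

\begin{proof}
The bundles $X^\vee$ generate $\sD$. So the graph is disconnected iff $\sD$ is the product of two nonzero triangulated subcategories stable under $\sC$. This does not depend on the facet, and the graph of $N$ is the Coxeter graph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acyclic}]
Let $T$ be such a facet, and write $Y\rhd X$ if $X\neq Y$ and $\Hom^*(Y^\vee,X^\vee)\neq0$. This relation has no cycle. By hypothesis, it occurs either in degree $1$, with an arrow $Y\to X$, or in degree $m+1$, with an arrow $X\to Y$.

Suppose that degree $m+1$ occurs. Choose such a pair $Y\rhd X$ at minimal distance in a fixed linear extension of $\rhd$. A longer chain $Y\rhd\dots\rhd X$ would have all its steps in degree $1$, and would give an oriented cycle in the quiver. So there is no such chain, and $X,Y$ are consecutive in some linear extension. Hence $T$ has an exceptional ordering $(U',X,Y,U'')$. The quotient by $\thick(U',U'')$ is then fully faithful on $\thick(X,Y)$. It sends $X,Y$ to $L_p[a],L_{p+1}[a+m]$, so $\Hom(X,Y[-m])\neq0$. As $X$ and $Y$ lie in $\sF$, this forces $Y\in N$, a contradiction.

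Therefore $\Hom(-,-[p])$ vanishes on the heart of $T$ for $p\geq2$. This heart is hereditary, and each object of $\sD$ is the sum of its shifted cohomologies. So $T$ lies in the heart, and is a tilting object with hereditary endomorphism algebra. The equivalence $\sD\simeq D^b(\End T)$ has two consequences.

First, the summands of $T$ lie in Auslander--Reiten components with finitely many $\tau$-orbits. They are thus not shifted regular modules, and $T$ contains a bundle $\tau^{-p_i}P_i[a]$.

Second, if $M\to M'$ is irreducible and $M$ is a summand of $T$, then so is $M'$ or $\tau M'$. By invariance, for each neighbor $s_j$ of $s_i$, the facet $T$ contains a bundle $\tau^{-p_j}P_j[a]$ such that $p_i,p_j$ satisfy the slice condition. By connectedness we obtain at least one such bundle for every $j$. Since $T$ has $n$ bundles, there is exactly one for each $j$, and $T[-a]$ is a slice.
\end{proof}

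\section{Isomorphisms when $m\geq2$}\label{sec:mtwo}

\begin{prop}\label{prop:mtwo}
Let $m\geq2$, and let $W$ be irreducible of rank at least $2$. An isomorphism $\FF:\Gamma^{(m)}(W,c)\to\Gamma^{(m)}(W',c')$ either preserves all cyclic orders and all colors, or reverses all cyclic orders and replaces each color $j$ by $m-j$. In particular $\FF(N)$ is acyclic, and $\FF$ identifies its quiver with $Q_c$ or with the opposite of $Q_c$.
\end{prop}

\begin{lemm}\label{lemm:cayley}
For $m\geq2$ and $3\leq k\leq\infty$, every automorphism $f$ of the graph on $\Lambda_k$ has the form $x\mapsto\varepsilon x+x_0$ with $\varepsilon=\pm1$.
\end{lemm}

\begin{proof}
Let $u=(0,1)$ and $y_j=x+(1,j)$. Since $u$ has order greater than $2m$, we have $y_j+(1,j')=y_l+(1,l')$ iff $j+j'=l+l'$, for indices in $\{0,\dots,m\}$. So $y_j$ and $y_l$ have $m+1-|j-l|$ common neighbors. Hence $f$ preserves or reverses the list $y_0,\dots,y_m$. That is, $f(y_j)=f(x)+\varepsilon(x)(1,j)$ for a sign $\varepsilon(x)$.

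The common neighbors of $y_1,y_m$ are $x$ and $x+u$. Those of $y_0,y_{m-1}$ are $x$ and $x-u$. Thus $f(x\pm u)=f(x)\pm\varepsilon(x)u$ for all $x$. If $y$ is a neighbor of $x$, so is one of $y\pm u$, and for this one $f(y\pm u)=f(y)\pm\varepsilon(x)u$. As $2u\neq0$, we get $\varepsilon(y)=\varepsilon(x)$. The graph is connected, so $\varepsilon$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mtwo}]
For each edge $XY$ in the graph of a facet $T$, the lemma assigns a sign to the restriction of $\FF$ to the link of $T\setminus\{X,Y\}$. If the sign is $+1$, then $\FF$ preserves the color of $(X,Y)$ and the cyclic orders of the ridges $T\setminus X$ and $T\setminus Y$. If it is $-1$, then $\FF$ replaces this color $j$ by $m-j$ and reverses both cyclic orders.

A cyclic order on $m+1\geq3$ elements differs from its reverse. So two edges with a common endpoint have the same sign, and by Lemma~\ref{lemm:graphconn} the sign depends only on $T$. Adjacent facets share a ridge, so they have the same sign. We conclude by Proposition~\ref{prop:conn}.
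\end{proof}

\begin{coro}\label{coro:fix}
Let $W$ be irreducible of rank at least $2$, and $m\geq1$. An automorphism that fixes $N$ pointwise is the identity.
\end{coro}

\begin{proof}
It preserves all cyclic orders. This is trivial for $m=1$, and follows from Proposition~\ref{prop:mtwo} for $m\geq2$, since a color $0$ is preserved. So if it fixes a facet pointwise, it fixes all adjacent facets pointwise. Apply Proposition~\ref{prop:conn}.
\end{proof}

\section{Isomorphisms when $m=1$}\label{sec:mone}

\begin{prop}\label{prop:mone}
Let $W$ be irreducible, and assume that $c$ does not have free type. Any isomorphism $\FF:\Gamma^{(1)}(W,c)\to\Gamma^{(1)}(W',c')$ identifies the quiver of $\FF(N)$ with $Q_c$ or with the opposite of $Q_c$.
\end{prop}

Cyclic orders carry no information when $m=1$, so we follow the labels along sequences of flips. Chang and Zhu~\cite{CZ} reduce their problem to rank three. Here we also need configurations of ranks four and five.

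\subsection{Reduction to matrices}

We view a real skew-symmetric matrix $B$ as a quiver, with an arrow $x\to y$ of {\it weight} $b_{xy}$ when $b_{xy}>0$. The mutation $\mu_z$ reverses the arrows at $z$, and adds $b_{xz}b_{zy}$ to $b_{xy}$ for each path $x\to z\to y$.

For a facet $T$ and $X\in T$, let $\gamma_X$ be the root of $X^\vee$. Define $B(T)$ by
\[
 b_{XY}=E(\gamma_Y,\gamma_X)-E(\gamma_X,\gamma_Y).
\]
By~\eqref{eq:dual}, the quiver of $B(T)$ is that of $T$, and $\min(|b_{XY}|,2)=2\cos(\pi/k)$ for a pair with label $k$. For ordinary quivers the next lemma is well known, see~\cite{ST}.

\begin{lemm}\label{lemm:mutation}
Flipping $Z\in T$ replaces $B(T)$ by $\mu_ZB(T)$.
\end{lemm}

\begin{proof}
Let $Z'$ be the new vertex. As mutation is an involution, we may assume $Z'^\vee=Z^\vee[1]$. Then $\gamma_{Z'}=-\gamma_Z$. Let $X\in T\setminus Z$ project to $L_p[a]$ in the link of $T\setminus\{X,Z\}$. The projections of $Z,Z'$ are consecutive in~\eqref{eq:list}. They are $L_{p-1}[a],L_{p+1}[a]$ exactly when $X\to Z$. In that case, \eqref{eq:AR} and~\eqref{eq:dual} show that $\gamma_X$ becomes $\gamma_X+b_{XZ}\gamma_Z$. In the other cases, and when the label is $2$, $\gamma_X$ is unchanged. The mutation rule follows by bilinearity.
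\end{proof}

We say that $B'$ {\it mimics} $B$ if, after any sequence of mutations applied to both, we have $\min(|b_{xy}|,2)=\min(|b'_{xy}|,2)$ for all $x,y$. This property passes to principal submatrices. Each edge then has a {\it sign}, which is $+1$ if $B$ and $B'$ orient it in the same way and $-1$ otherwise. We call $B$ {\it rigid} if, for every mimic, all edges have the same sign. By Lemma~\ref{lemm:mutation}, $B(\FF(N))$ mimics $B(N)$. So we must show that $B(N)$ is rigid.

In the rest of this section, $B$ is acyclic and its nonzero weights are at least $1$. We order its indices so that all arrows increase. Mutation at the first index moves it to the end and keeps the weights and the cyclic order; we call this {\it rotating} $B$. Rigidity is invariant under mutation at a source or a sink, because a source of a rigid matrix is a source or a sink in each mimic. An edge is {\it heavy} if its weight is at least $2$. A triangle is heavy if its three edges are.

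\subsection{Small configurations}

\begin{lemm}\label{lemm:three}
A connected $B$ with three indices is rigid, unless it is a heavy triangle.
\end{lemm}

\begin{proof}
If the graph is a path, mutation at its center creates an edge iff the center is neither a source nor a sink. This determines the orientation up to reversal.

For a triangle, rotate so that the order is $1,2,3$ and $w=b_{13}<2$. In $\mu_2B$ the edge $13$ is heavy. So in a mimic $B'$ we have, up to reversal, $p=b'_{12}>0$ and $q=b'_{23}>0$. Suppose for a contradiction that $b'_{31}=w$. Then $|pq-w|\geq2$. By reversing all arrows and exchanging $1$ and $3$, we may assume $p\geq q$.

In $\mu_1B'$, the entry $(3,2)$ is $\bar q=wp-q\geq0$. As $1$ is a source of $B$, we have $\min(\bar q,2)=\min(q,2)$. As $2$ is a source of $\mu_1B$, the edge $13$ still has weight $w$ in $\mu_2\mu_1B'$. This means $|p\bar q-w|=w$, so $p\bar q=2w<4$. This is impossible if $q\geq2$. Hence $\bar q=q$, and $pq-w=w<2$, a contradiction.
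\end{proof}

\begin{lemm}\label{lemm:glue}
Let $\{x,y,z\}$ be a heavy triangle of $B$, with $y,z$ consecutive in the cyclic order. If $B\setminus y$ and $B\setminus z$ are rigid and $B\setminus\{y,z\}$ has an edge, then $B$ is rigid.
\end{lemm}

\begin{proof}
Rotate so that $y,z$ are the last two indices, in this order. For a mimic $B'$, all edges other than $yz$ have the same sign, say $+1$. The matrix $\mu_y\mu_zB$ satisfies the same hypotheses, so $xy$ and $xz$ also have equal signs after applying $\mu_y\mu_z$.

Suppose that $yz$ has sign $-1$, and put $p=b'_{xy}$, $q=b'_{xz}$, $r=b'_{zy}$. All three are at least $2$. In $\mu_y\mu_zB'$ we find $y\to x$, and $x\to z$ with weight $(p+qr)r-q>0$. In $\mu_y\mu_zB$ we have $y\to x$ and $z\to x$. This is a contradiction.
\end{proof}

\begin{lemm}\label{lemm:alt}
Let $B$ have four indices, in the order $x,y,x',y'$. Assume that $b_{xx'}<2$ and that the five other pairs are heavy edges. Then $B$ is rigid.
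\end{lemm}

\begin{proof}
Mutate $B$ and a mimic $B'$ periodically at $x,y,x',y',x,\dots$ By Lemma~\ref{lemm:three}, at each moment the edges within $\{x,x',y\}$ have a common sign $\varepsilon$, and those within $\{x,x',y'\}$ have a common sign $\varepsilon'$. A mutation at $x$ or $x'$ takes place at a source or sink of each of these triples. So it keeps $\varepsilon$, $\varepsilon'$ and all weights except possibly that of $yy'$.

Consider a mutation at $y$. It keeps $\varepsilon$, and we normalize $\varepsilon=1$. Just before it, $B'$ has arrows $y\to x$ and $y\to x'$, and a path $u\to y'\to v$, where the ordering $(u,v)$ of $\{x,x'\}$ is determined by $\varepsilon'$. If $y$ is a source of $B'$, no weight changes. Otherwise $y'\to y$. Then the arrow $y'\to v$ keeps its direction, so $\varepsilon'$ is kept. Hence $u\to y'$ keeps its direction too, and its weight drops by $b'_{y'y}b'_{yu}\geq4$.

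The same analysis applies to $y'$. So $\varepsilon$ and $\varepsilon'$ never change, $u$ is the same in each period, and the weight of $uy'$ never increases. Therefore, from some moment on, $y$ is a source or sink of $B'$ whenever it is mutated. The same is true of $y'$.

Now take successive mutations at $y,x',y'$ after that moment. At the first, $yy'$ has sign $\varepsilon$. The second does not reverse this edge, because the triangle $\{y,x',y'\}$ of $B'$ is then acyclic. At the third, $yy'$ has sign $\varepsilon'$. So all edges have the same sign at that time. Undoing the mutations, each at a sink of $B$, shows that they had the same sign at the start.
\end{proof}

Let $\{x,y,z\}$ be a heavy triangle. Another index $u$ is a {\it twin} of $x$ for this triangle if $b_{ux}=0$, the edges $uy$ and $uz$ are heavy, and $y,z$ do not separate $u$ from $x$ in the cyclic order.

\begin{lemm}\label{lemm:four}
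Let $B$ consist of a heavy triangle and a fourth index $u$ adjacent to it. Then $B$ is rigid, unless $u$ has three heavy edges or is a twin of a vertex of the triangle.
\end{lemm}

\begin{proof}
Suppose first that $u$ has at most one heavy edge. Name the triangle $\{x,y,z\}$ so that $ux$ is an edge and $uy$, $uz$ have weights less than $2$. By Lemma~\ref{lemm:three}, $\{u,x,y\}$ and $\{u,x,z\}$ are rigid. If $u$ is adjacent to $y$ or $z$, then $\{u,y,z\}$ is rigid too, and these three triples force all signs to agree. Otherwise $u$ can be moved past $y$ and $z$ in the order, and Lemma~\ref{lemm:glue} applies.

Now suppose that the heavy edges at $u$ are exactly $uy$ and $uz$. If $y,z$ separate $u$ from $x$, apply Lemma~\ref{lemm:alt}. If not, either $u$ is a twin of $x$, or $ux$ is an edge and Lemmas~\ref{lemm:three} and~\ref{lemm:glue} apply.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mone}]
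Suppose that $B=B(N)$ has a mimic for which both signs occur. We show that $c$ has free type. Call a triangle {\it bad} if both signs occur on it. By connectedness and Lemma~\ref{lemm:three}, bad triangles exist and are heavy.

Let $t$ be a bad triangle, and let $u\notin t$ be adjacent to it. By Lemma~\ref{lemm:four}, $u$ has three heavy edges to $t$ or is a twin. In both cases $u$ forms a bad triangle with two vertices of $t$. Indeed, in the first case the three triangles through $u$ cannot all have constant sign. In the second case, if $u$ is a twin of $x$, Lemma~\ref{lemm:three} shows that replacing $x$ by $u$ preserves the signs.

A vertex at distance two from $t$ would be adjacent to exactly one vertex of such a new bad triangle, contrary to Lemma~\ref{lemm:four}. Thus:
\begin{itemize}
\item[$(*)$] Every vertex lies in a bad triangle. Every vertex outside a bad triangle has three heavy edges to it, or is a twin of one of its vertices.
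\end{itemize}
In particular, all edges are heavy.

Next, non-adjacency is transitive. Otherwise, some $x$ is adjacent to neither end of an edge $uv$. Take a bad triangle $\{x,y,z\}$. Both $u$ and $v$ are twins of $x$, so $y,z$ are cyclically consecutive among these five vertices. The sets $\{x,u,v,y\}$ and $\{x,u,v,z\}$ are rigid by Lemma~\ref{lemm:four}. By Lemma~\ref{lemm:glue} their union is rigid, which is absurd. So the graph is complete multipartite, with at least three parts.

Finally, each part is an interval of the cyclic order. Otherwise, a part contains $x,x'$ such that both arcs between them meet other parts. Take a bad triangle $\{x,y,z\}$. As $x'$ is a twin of $x$, the vertices $y,z$ lie in the same arc. Choose $u$ in the other arc, outside the part of $x$. If $u$ were a twin of $y$, the triangle $\{x,u,z\}$ would be bad and $x'$ would violate $(*)$. The same holds for $z$, so $u$ is adjacent to $x$, $y$ and $z$. Then $\{x,x',u,y\}$ and $\{x,x',u,z\}$ are rigid by Lemma~\ref{lemm:alt}, and Lemma~\ref{lemm:glue} gives a contradiction again.

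Hence a cyclic shift of the word $s_1\cdots s_n$ is $w_1\cdots w_r$, and $c$ has free type.
\end{proof}

\section{Automorphism groups}\label{sec:groups}

\begin{proof}[Proof of Theorem~\ref{theo:main}(i)]
Counting the completions of a ridge gives $m=m'$, and $W'$ is irreducible by Lemma~\ref{lemm:graphconn}. By Lemma~\ref{lemm:avoid}, after composing $\FF$ with elementary moves we may assume that $\FF(N)$ contains no negative simple root. By Proposition~\ref{prop:mtwo} or~\ref{prop:mone}, applied to this new isomorphism, $\FF(N)$ is acyclic. By Proposition~\ref{prop:acyclic}, after composing with further moves and powers of $\RR$ we may assume $\FF(N)=N$.

Now $\FF$ induces a label-preserving bijection $\DD:S\to S'$. By the same propositions, it preserves all arrows or reverses all arrows. Accordingly, $\DD$ or $\DD\iota$ is an isomorphism with the same target as $\FF$ that agrees with $\FF$ on $N$. It equals $\FF$ by Corollary~\ref{coro:fix}. Since $\RR$ commutes with elementary moves, we obtain~\eqref{eq:normal}.
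\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(ii)]
Write an automorphism $\FF$ as in~\eqref{eq:normal}. Put $\varepsilon=-1$ if $\iota$ occurs, and $\varepsilon=1$ otherwise. The pairs $(\DD,\varepsilon)$ that arise are exactly the elements of $\Omega(c)$. Let $O_s$ be the $\RR$-orbit of $-\alpha_s$, which consists of the classes of the bundles $\tau^pP_s[a]$. Elementary moves respect these orbits, so
\begin{equation}\label{eq:orbits}
 \FF\RR\FF^{-1}=\RR^\varepsilon,\qquad\FF(O_s)=O_{\DD(s)}.
\end{equation}
A composition of elementary moves from $c$ to $c$ is a power of $\RR$. Indeed, it reverses no arrow, so the corresponding slice has all $p_i$ equal. It therefore agrees with a power of $\tau$ on $H$ and on $N$, and Corollary~\ref{coro:fix} applies.

By~\eqref{eq:equit}, the Perron eigenvector of the matrix $(e_{ij})$, with zero diagonal, gives a positive eigenvector of the graph underlying $\sA$. Its eigenvalue is less than $2$ iff $W$ is finite. So all components of this graph are Dynkin if $W$ is finite, and none is otherwise.

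Let $W$ be infinite. The bundles $\tau^pP_s[a]$ are then pairwise distinct, so the orbits $O_s$ are infinite and distinct. By~\eqref{eq:orbits}, $\FF\mapsto(\DD,\varepsilon)$ is a well-defined homomorphism onto $\Omega(c)$. By the above, its kernel is $\langle\RR\rangle$.

Let $W$ be finite. By~\cite{FR} (see also~\cite[Section~2.1]{JV}), $\RR$ has order $(mh+2)|\CC|/2>2$, and $O_s=O_t$ iff $t\in\{s,\CC(s)\}$. If $\CC$ is trivial, we conclude as before. If not, then $\diag=\langle\CC\rangle$, and we must show that the kernel of $\FF\mapsto\varepsilon$ is $\langle\RR\rangle$. In the Dynkin case $H[1]$ is a slice, so Corollary~\ref{coro:fix} gives $\RR=\Sigma_0\DD_0$, where $P_s[1]$ lies in the $\tau$-orbit of $P_{\DD_0(s)}$. Some orbits $O_s$ coincide, so $\DD_0$ is nontrivial, and $\DD_0=\CC$. Hence any automorphism $\RR^a\Sigma\CC=\RR^a(\Sigma\Sigma_0^{-1})\RR$ is a power of $\RR$, as required.
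\end{proof}

\begin{coro}\label{coro:graph}
For $m\geq2$, every isomorphism between the exchange graphs of two complexes $\Gamma^{(m)}$ is induced by a unique isomorphism of the complexes. So Theorem~\ref{theo:main} also gives the automorphism group of the exchange graph.
\end{coro}

\begin{proof}
Three pairwise adjacent facets share a ridge, for otherwise their union would be a set of $n+1$ pairwise compatible vertices. So ridges correspond to maximal cliques, and an isomorphism $f$ of exchange graphs acts on ridges. For $Y\in T$, let $f_T(Y)$ be the vertex of $f(T)$ outside $f(T\setminus Y)$. It suffices to show that $f_T(Y)$ does not depend on $T$.

By Proposition~\ref{prop:conn}, we need only compare $T=U\cup\{X,Y\}$ and $T'=U\cup\{X',Y\}$. In the link of $U$, the neighbors of $Y$ can be listed so that consecutive ones have at least $m\geq2$ common neighbors. So we may assume that $X$ and $X'$ have a second common neighbor $Y'$. Then
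\[
 U\cup\{X,Y\},\quad U\cup\{X',Y\},\quad U\cup\{X',Y'\},\quad U\cup\{X,Y'\}
\]
is an induced $4$-cycle. Every induced $4$-cycle has this form, because its opposite facets differ in exactly two vertices. Applying this to the image cycle gives $f_T(Y)=f_{T'}(Y)$.
\end{proof}

\section{Coxeter elements of free type}\label{sec:free}

Let $m=1$ and let $c$ have free type. After elementary moves, $c=w_1\cdots w_r$. We describe $\Gamma=\Gamma^{(1)}(W,c)$ in a way that does not involve the order of the parts.

Let $\mathcal P_0$ be the partition $\{S_1,\dots,S_r\}$. A sequence $(J_1,\dots,J_l)$ of nonempty subsets of $S$, with $l\geq0$, is {\it admissible} if each $J_i$ lies in a block $K_i$ of $\mathcal P_{i-1}$, and $K_i\cap K_{i-1}=\varnothing$ for $i\geq2$. Here $\mathcal P_i$ is obtained from $\mathcal P_{i-1}$ by cutting $K_i$ into $J_i$ and $K_i\setminus J_i$, the latter being dropped if empty.

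Index the vertices of $N$ by $S$, and carry the indices along flips. Let $T(J_1,\dots,J_l)$ be obtained from $N$ by flipping the elements of $J_1$, then those of $J_2$, and so on. Flips at a pair with label $2$ commute, so Lemma~\ref{lemm:fork} below shows inductively that the order within each $J_i$ is irrelevant.

\begin{prop}\label{prop:model}
The map $(J_1,\dots,J_l)\mapsto T(J_1,\dots,J_l)$ is a bijection from admissible sequences to facets. Flipping $s\in K_l$ adds $s$ to $J_l$ or removes it, and deletes $J_l$ if it becomes empty. Flipping any other $s$ appends $\{s\}$.
\end{prop}

The proof extends Warkentin's argument on forks~\cite{Wa}; quivers with one pair of twin vertices were studied by Ervin~\cite{Er}. Add two singleton parts $\{s_0\}$ and $\{s_{n+1}\}$, and consider the Coxeter element $s_0cs_{n+1}$. Then $\Gamma$ is the link of $\{-\alpha_0,-\alpha_{n+1}\}$ in the larger complex. So each facet $T$ of $\Gamma$ has a matrix $\widehat B(T)$ of order $n+2$. Let $\|T\|$ be the sum of its weights. In the next lemma, the partitions include the two new singletons.

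\begin{lemm}\label{lemm:fork}
For $l\geq1$, the matrix $\widehat B(T(J_1,\dots,J_l))$ has the following properties.
\begin{enumerate}
\item[(a)] Its weights are $0$ within the blocks of $\mathcal P_{l-1}$ and at least $2$ elsewhere. Rows in the same block of $\mathcal P_l$ are equal. The rows of $J_l$ and of $K_l\setminus J_l$ are opposite.
\item[(b)] Removing $J_l$ leaves an acyclic quiver.
\item[(c)] For $z\in J_l$ there is a path $x\to z\to y$, and $b_{yx}>\max(b_{xz},b_{zy})$ for each such path.
\end{enumerate}
Moreover, $\|T\|$ increases strictly with each flip performed in $J_l$.
\end{lemm}

\begin{proof}
We use induction on $l$. Let $B$ and $B'$ be the matrices before and after the flips in $J_l$, and let $z\in J_l$. The rows of $B$ indexed by $K_l$ are equal. So $B'$ is obtained by reversing the arrows at $J_l$ and putting
\begin{equation}\label{eq:fork}
 b'_{xy}=b_{xy}+|J_l|\,b_{xz}b_{zy}\qquad\text{for each path }x\to z\to y.
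\end{equation}
We claim that such paths exist, and that $b'_{xy}>\max(|b_{xy}|,b_{xz},b_{zy})$ for each of them. The inequality is clear if $b_{xy}\geq0$. For $l=1$ this is always the case, and $s_0\to z\to s_{n+1}$ is a path. The lemma follows for $l=1$.

Let $l\geq2$. As $z\notin K_{l-1}$, we may assume, up to reversing all arrows, that $j\to z$ for all $j\in J_{l-1}$. By (c) for $B$, there is an arrow $y\to j$, and every such $y$ satisfies $z\to y$. So paths through $z$ exist. If $x\to z\to y$ and $b_{xy}<0$, this oriented triangle meets $J_{l-1}$ by (b), necessarily in $x$. Then $b_{zy}>\max(b_{yx},b_{xz})$ by (c), and $b'_{xy}\geq2b_{zy}-b_{yx}>b_{zy}$. This proves the claim, and with it (c) for $B'$ and the growth of $\|T\|$.

No weight decreases, and the new edges are exactly those between $J_{l-1}$ and $K_{l-1}\setminus J_{l-1}$, whose rows were opposite. With~\eqref{eq:fork}, this gives (a). In $B'\setminus J_l$, each $j\in J_{l-1}$ is a source, since all arrows $y\to j$ have been reversed. The arrows of $B'\setminus J_l$ that avoid $J_{l-1}$ are oriented as in $B$. This gives (b).
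\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
The description of flips follows from (a), and surjectivity then follows from Proposition~\ref{prop:conn}. By the lemma, the vertices of $T(J_1,\dots,J_l)$ whose flip decreases $\|T\|$ are exactly those indexed by $J_l$, and there are none if $l=0$. So the facet determines $T(J_1,\dots,J_{l-1})$ and the set of flipped vertices. Injectivity follows by induction on $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:free}]
By Propositions~\ref{prop:model} and~\ref{prop:conn}, each vertex of $\Gamma$ has a well-defined index in $S$. The vertices of index $s$ correspond to the connected components of the exchange graph after the flips at $s$ are removed. Hence $\Gamma$, with its indices and its facet $N$, depends only on the unordered partition $\mathcal P_0$. In particular, $\diag$ acts on $\Gamma$ and stabilizes $N$. Also, all Coxeter elements of free type in $W$ give isomorphic complexes.

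For each $i$, choose an order of the parts that starts with $S_i$. The composition of the $\sigma_s$, for $s\in S_i$, leads to another order of the parts, so it defines an automorphism $\theta_i$ of $\Gamma$. It sends $T(S_i)$ to $N$ and respects their indices, hence it respects all indices. It follows that $\theta_i(N)=T(S_i)$, that $\theta_i^2=1$, and that
\[
 \theta_{i_1}\cdots\theta_{i_l}(N)=T(S_{i_1},\dots,S_{i_l})
\]
whenever consecutive subscripts are distinct. Call these facets {\it full}. They are distinct by Proposition~\ref{prop:model}. So the $\theta_i$ generate a free product $\Theta$ of $r$ groups of order two, which acts simply transitively on full facets. By Corollary~\ref{coro:fix}, conjugation by $\diag$ permutes the $\theta_i$ as it permutes the parts.

Count the pairs with label $2$ in a facet. By Lemma~\ref{lemm:fork}(a), this number is maximal for $T(J_1,\dots,J_l)$ and for all its neighbors iff $\mathcal P_l=\mathcal P_0$, that is, iff the facet is full. So automorphisms preserve full facets. After multiplication by an element of $\Theta$, an automorphism stabilizes $N$. It then permutes $N$ as an element of $\diag$ does, and equals this element by Corollary~\ref{coro:fix}. Thus $\aut(\Gamma)=\Theta\rtimes\diag$.

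Finally, suppose that $\Gamma^{(1)}(W',c')\simeq\Gamma$. Then $W'$ is irreducible by Lemma~\ref{lemm:graphconn}. As $r\geq3$, the group $\aut(\Gamma)$ has no cyclic subgroup of finite index, so $c'$ has free type by Theorem~\ref{theo:main}. The isomorphism preserves full facets and labels, so $(W',S')\simeq(W,S)$.
\end{proof}

\section{Final remarks}\label{sec:final}

If $W$ is reducible, the complex is the join of the complexes of the irreducible factors. These are not themselves nontrivial joins: in a join, two vertices of a facet from different sides have label $2$, contrary to Lemma~\ref{lemm:graphconn}. So the factors are the connected components of the incompatibility graph, and automorphisms permute them, as shown in~\cite[Section~3]{JV} for finite groups. The group is therefore $\prod_i\aut(\Gamma_i)\wr\mathfrak S_{n_i}$, where the $\Gamma_i$ are the non-isomorphic factors and the $n_i$ their multiplicities. A factor of rank one has group $\mathfrak S_{m+1}$, and Theorems~\ref{theo:main} and~\ref{theo:free} cover all other factors.

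The results apply to the complex of rigid objects in the $m$-cluster category of any finite-dimensional hereditary algebra. Indeed, its exceptional sequences correspond to reflection factorizations in its Weyl group~\cite[Proposition~4.6]{HK}. Moreover, the sign of $\langle\beta|\gamma\rangle$ depends only on the Coxeter system, since by $W$-invariance it reduces to comparing the lengths of $t$ and $sts$ for a reflection $t$ and $s\in S$. So this complex is the one of Definition~\ref{defi:complex}.

Corollary~\ref{coro:graph} fails for $m=1$. When $n\geq3$ and all $k_{ij}$ are infinite, Proposition~\ref{prop:model} shows that the exchange graph is an $n$-regular tree. Its automorphism group is uncountable, while that of the complex is countable.

\end{document}
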